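\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\st}{\operatorname{st}}
\numberwithin{equation}{section}

\begin{document}

\title{All universal types of lines in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ordered $(d-1)$-tuple of oriented lines in general position in $\R^d$ determines a permutation. A permutation is universal if there are arbitrarily long sequences of lines all of whose $(d-1)$-tuples determine it. B\'ar\'any, Kalai, and P\'or proved that the number of universal permutations lies between $2^{d-1}-2$ and $(d-1)!$.

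We find all of them. They are the permutations that can be built by repeatedly adding a monotone block in a corner, and there are exactly $(3+\sqrt2)^{d-3}+(3-\sqrt2)^{d-3}$ of them. We also settle the case $d=4$, left open by the same authors, of the uniqueness of continuous universal families of lines.
\end{abstract}

\section{Introduction}\label{sec:intro}

By Ramsey's theorem, a long enough sequence of points in general position in $\R^d$ contains a long subsequence whose $(d+1)$-tuples all have the same orientation. Points on the moment curve behave in this way. So, up to a reflection, there is only one universal type of point sequences, and it comes from a continuous curve.

B\'ar\'any, Kalai, and P\'or \cite{BKP} asked what happens when points are replaced by lines. Any $d-1$ oriented lines in general position lie in $d-1$ parallel hyperplanes, and their directions orient the common normal. The order of these hyperplanes is a permutation, the {\sl type} of the tuple. Ramsey's theorem again gives long subsequences in which all tuples have the same type. The problem is to find the {\sl universal} types, those that occur in this way for every length.

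The main result of \cite{BKP} is that at least $2^{d-1}-2$ of the $(d-1)!$ permutations are universal. This settles the problem for $d=3,4$. For $d=5$ it leaves ten permutations undecided, and the authors expected none of them to be universal. They also proved that for $d\ne4$ a {\sl continuous} universal family of lines has monotone type, and they asked about $d=4$. We know of no later progress on either question.

In this paper both questions are answered. The number of universal types in $\R^d$ is
\[
(3+\sqrt2)^{d-3}+(3-\sqrt2)^{d-3},
\]
that is, $2,6,22,90,386,1686,\ldots$ for $d=3,4,5,\ldots$. In particular, eight of the ten undecided permutations in $\R^5$ are universal.

The paper is arranged as follows. Section~\ref{sec:lines} states the classification of universal permutations and derives from it the above formula and a description by ten forbidden patterns. Section~\ref{sec:unoriented} treats unoriented lines. Section~\ref{sec:flats} improves the lower bound of \cite{BKP} for $k$-flats and shows that the classification does not extend to all $k$; for flats our answer is only partial. Section~\ref{sec:indisc} prepares the tools, and the classification is proved in Section~\ref{sec:proof}, with its main lemma postponed to Section~\ref{sec:split}. In Section~\ref{sec:cont} we prove that continuous universal families have monotone type in every dimension.

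\section{Oriented lines}\label{sec:lines}

Let $d\ge3$, $r=d-1$, and $[r]=\{1,\ldots,r\}$. We represent an oriented line by a pair $(a,v)$, where $a$ is a point on it and $v\neq0$ is its direction. For an $r$-tuple of lines $(a_1,v_1),\ldots,(a_r,v_r)$ in $\R^d$ put
\[
h_i=\det(a_i,v_1,\ldots,v_r),\qquad i\in[r].
\]
The tuple is in {\sl general position} if the $h_i$ are distinct, which forces the $v_i$ to be linearly independent. Its {\sl type} is then the permutation $\pi$ of $[r]$ such that $h_i$ is the $\pi(i)$th smallest of these numbers. A sequence of lines is {\sl homogeneous} of type $\pi$ if all its subsequences of length $r$ have type $\pi$, and $\pi$ is {\sl universal} if such sequences exist of every length. (The paper \cite{BKP} records $\pi^{-1}$ in place of $\pi$. This makes no difference, because the class defined below is closed under inversion.)

Replacing every $a$ by $-a$ changes the type $\pi$ to its {\sl complement} $\bar\pi(i)=r+1-\pi(i)$. So $\pi$ is universal if and only if $\bar\pi$ is.

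The {\sl pattern} of a list of distinct numbers is the permutation that is ordered in the same way. The {\sl sum} $\tau\oplus\tau'$ is the permutation whose first entries have pattern $\tau$ and are all smaller than the remaining entries, which have pattern $\tau'$. The {\sl skew sum} $\tau\ominus\tau'$ is defined with ``larger'' in place of ``smaller''. A permutation is {\sl monotone} if it is increasing or decreasing. We call a permutation {\sl block-stacked} if it arises from the empty permutation by a sequence of steps
\[
\tau\mapsto\tau\oplus\mu,\qquad \tau\mapsto\tau\ominus\mu,\qquad \tau\mapsto\mu\oplus\tau,\qquad \tau\mapsto\mu\ominus\tau,
\]
where each $\mu$ is monotone, of any length. The examples in \cite{BKP} are those where every $\mu$ has length one and is always added on the same side.

\begin{theorem}\label{th:main}
Let $d\ge3$. A permutation of $[d-1]$ is universal for oriented lines in $\R^d$ if and only if it is block-stacked.
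\end{theorem}

The proof is given in Section~\ref{sec:proof}. In the terminology of Albert, Atkinson, and Vatter \cite{AAV}, the block-stacked permutations form the $\mathcal X$-inflation of the monotone permutations. The count below is a special case of their computation for such inflations.

\begin{corollary}\label{cor:count}
There are exactly $(3+\sqrt2)^{d-3}+(3-\sqrt2)^{d-3}$ universal types of oriented lines in $\R^d$.
\end{corollary}

{\bf Proof.} By induction, the pattern of a subsequence of a block-stacked permutation is block-stacked. Every permutation is in a unique way a sum of {\sl components} that are not sums themselves, and no permutation is both a proper sum and a proper skew sum. Hence a permutation with at least two components is block-stacked exactly when its first or last component is decreasing and the rest is block-stacked.

Let $g=\sum_{r\ge1}u_rx^r$ count the block-stacked permutations, and let $f=x/(1-x)$. By inclusion-exclusion the proper sums contribute $2fg-f^2(1+g)$, and so do the proper skew sums. Thus $g=x+4fg-2f^2(1+g)$, which gives
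\[
g=\frac{x-4x^2+x^3}{1-6x+7x^2}.
\]
So $u_2=2$, $u_3=6$, and $u_r=6u_{r-1}-7u_{r-2}$ for $r\ge4$. \qed

\begin{corollary}\label{cor:patterns}
A permutation is universal if and only if none of its subsequences has one of the ten patterns
\begin{gather*}
2413,\quad 3142,\quad 231564,\quad 231645,\quad 312564,\quad 312645,\\
465132,\quad 465213,\quad 546132,\quad 546213.
\end{gather*}
In particular, the only non-universal types in $\R^5$ are $2413$ and $3142$.
\end{corollary}

{\bf Proof.} The last eight patterns are the $\tau\oplus\tau'$ with $\tau,\tau'\in\{231,312\}$ and their complements. None of the ten is block-stacked, so they cannot occur in a block-stacked permutation.

Conversely, let $\pi$ have length at least two and avoid all ten. A permutation of length at least two that avoids $2413$ and $3142$ is a proper sum or a proper skew sum; this is the well-known description of separable permutations, see \cite{AAV,BBL}. By symmetry assume that $\pi$ is a sum. Then its first or last component avoids both $231$ and $312$. Avoiding $231$ forces a component to start with its maximum, and avoiding $312$ then forces it to be decreasing. Remove this component and use induction. \qed

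\section{Unoriented lines}\label{sec:unoriented}

Reversing one line of an $r$-tuple changes the type $\pi$ to $\bar\pi$. So an $r$-tuple of unoriented lines determines a pair $\{\pi,\bar\pi\}$. By \cite[Section 4]{BKP}, the universal types of unoriented lines are the pairs shared by all $r$-tuples of arbitrarily long sequences. It is shown there that their number is between $2^{d-2}-1$ and $(d-1)!/2$.

\begin{theorem}\label{th:unoriented}
The universal types of unoriented lines in $\R^d$ are the pairs $\{\pi,\bar\pi\}$ with $\pi$ block-stacked. Their number is
\[
\tfrac12\left((3+\sqrt2)^{d-3}+(3-\sqrt2)^{d-3}\right).
\]
\end{theorem}

{\bf Proof.} Forgetting the orientations in a homogeneous sequence of type $\pi$ gives one of type $\{\pi,\bar\pi\}$. Conversely, orient a long sequence of type $\{\pi,\bar\pi\}$ arbitrarily. By Ramsey's theorem it has a long homogeneous subsequence of type $\pi$ or $\bar\pi$. Now apply Theorem~\ref{th:main} and Corollary~\ref{cor:count}. \qed

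\section{Universal $k$-flats}\label{sec:flats}

In this section $d=kr+1$ with $r\ge2$. An oriented $k$-flat is represented by a point $a$ and an ordered basis $V$ of its direction space. The type of an $r$-tuple is the pattern of the numbers $h_i=\det(a_i,V_1,\ldots,V_r)$, and universality is defined as before. By \cite[Section 5]{BKP} there are at least $2^r-2$ universal permutations.

\begin{theorem}\label{th:flats}
The following hold for oriented $k$-flats in $\R^{kr+1}$.
\begin{enumerate}
\item[(a)] Every block-stacked permutation of $[r]$ is universal.
\item[(b)] If $r\le k+1$, then all $r!$ permutations are universal.
\item[(c)] If $r\ge 2k+6$, then some permutation is not universal.
\end{enumerate}
\end{theorem}

{\bf Proof.} For each $c\in[k]$ take a sequence of lines $(a^c_x,v^c_x)$, $x\in[n]$, in a copy $E^c$ of $\R^{r+1}$, and a vector $e^c\in E^c$ that forms a basis with any $r$ of the $v^c_x$. Identifying $e^1,\ldots,e^k$ in $E^1\oplus\cdots\oplus E^k$ gives a space of dimension $kr+1$. In it consider the flats through $a_x=\sum_ca^c_x$ with directions $v^1_x,\ldots,v^k_x$.

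For $x_1<\cdots<x_r$ let $f^c$ be the linear functional on $E^c$ that vanishes on all $v^c_{x_i}$ and has $f^c(e^c)=1$. Up to a scalar, $f=\sum_c f^c$ is the only functional vanishing on all $kr$ directions. So $(h_i)$ is a nonzero multiple of $(f(a_{x_i}))$. As in Section~\ref{sec:unoriented}, to prove $\pi$ universal it suffices to make the latter always have pattern $\pi$ or $\bar\pi$.

For (a), take a homogeneous sequence of type $\pi$ in $E^1$, put $a^c_x=0$ for $c>1$, and choose the remaining data generically.

For (b), put $a^c_x=0$ for $c\ge r$, again with generic data. For $c<r$ number the coordinates $0,\ldots,r$, let $e^c$ be the $c$th unit vector, and with $u=t^x$ set
\[
v^c_x=(1,u,\ldots,u^r),\qquad a^c_x=\frac{\pi(c+1)-\pi(c)}{u^c}\,(1,u,\ldots,u^c,0,\ldots,0).
\]
Write $u_i=t^{x_i}$ and $\prod_i(u-u_i)=\sum_mq_mu^m$. Then $f^c(b)=\sum_mq_mb_m/q_c$. As $t\to\infty$ we have $|q_{m-1}/q_m|\sim u_m$. So the terms of the vanishing sum $\sum_mq_mu_i^m$ increase rapidly in absolute value up to $m=i-1$ and decrease rapidly from $m=i$ on. Hence $f^c(a^c_{x_i})$ tends to $\pi(c+1)-\pi(c)$ if $c<i$, and to $0$ if $c\ge i$. Therefore $f(a_{x_i})\to\pi(i)-\pi(1)$.

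For (c), put $s=k+3$ and let $\pi$ begin with $s+1,1,s+2,2,\ldots,2s,s$. Suppose that $C_1,B_1,C_2,\ldots,B_{r-1},C_r$ is homogeneous of type $\pi$. For $m\in[s]$ let $g_m=\det(\,\cdot\,,V_1,\ldots,V_r)$ be the functional of the subsequence formed by $C_{2m}$ and all the $B_i$. These functionals vanish on the $k(r-1)$ independent directions of the $B_i$, so they span a space of dimension at most $k+1$.

Choose $b_j\in B_{2j-1}$ for $j\in[s]$, and let $b_{s+1}=b_1$. The values of $g_m$ increase along $b_{m+1},\ldots,b_s,b_1,\ldots,b_m$. So the $s\times s$ matrix with entries $g_m(b_j-b_{j+1})$ is positive on the diagonal, negative elsewhere, and has zero row sums. Deleting its last row and column leaves a strictly diagonally dominant matrix. Its rank is $k+2$, a contradiction. \qed

\medskip
We do not know the full list of universal permutations when $k\ge2$ and $r$ is large.

\section{Indiscernible sequences}\label{sec:indisc}

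We return to lines, with $d=r+1$. Our upper bound needs Ramsey's theorem many times. It is convenient to apply it once and for all, in the manner of Ehrenfeucht and Mostowski \cite{EM}.

\begin{lemma}\label{l:indisc}
If $\pi$ is universal, then there are an ordered field $\F$ and vectors $a_x,v_x\in\F^d$, $x\in\Q$, with the following properties.
\begin{enumerate}
\item[(i)] For every polynomial $Q$ with integer coefficients, the sign of $Q(a_{x_1},v_{x_1},\ldots,a_{x_m},v_{x_m})$ is the same for all $x_1<\cdots<x_m$.
\item[(ii)] The sequence $(a_x,v_x)$ is homogeneous of type $\pi$.
\item[(iii)] $\det(v_{x_0},\ldots,v_{x_r})\ne0$ for all $x_0<\cdots<x_r$.
\end{enumerate}
\end{lemma}

{\bf Proof.} These requirements are first-order sentences about an ordered field, with constants for the coordinates. By the compactness theorem it suffices to satisfy finitely many of them at a time. Take a long homogeneous sequence in $\R^d$. Homogeneity is an open condition, so a small perturbation ensures (iii). Ramsey's theorem then gives a long subsequence satisfying (i) for any finite set of polynomials. \qed

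\medskip
After a reflection, which replaces $\pi$ by $\bar\pi$, we may and do assume that the determinants in (iii) are positive.

For $\alpha,\beta\in\F$ write $\alpha\ll\beta$ if $n|\alpha|<|\beta|$ for all positive integers $n$, and $\alpha\approx\beta$ if $\alpha-\beta\ll\beta$. Put
\[
\st\alpha=\sup\{q\in\Q:q\le|\alpha|\}\in[0,\infty].
\]
Let $J$ be an open interval of $\Q$. A function of increasing tuples $x_1<\cdots<x_m$ from $J$ is called {\sl rational} if it is a fixed rational expression, with integer coefficients, in the coordinates of the pairs $(a_{x_i},v_{x_i})$ and of finitely many fixed pairs with indices outside $J$. By (i), {\sl both the sign of a rational function $g$ and the number $\st g$ are independent of the tuple}.

\begin{fact}\label{f:three}
If $g$ is a nonzero rational function of one variable on $J$, then one of the relations $g(x)\ll g(y)$, $g(x)\approx g(y)$, $g(y)\ll g(x)$ holds for all $x<y$ in $J$.
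\end{fact}

Indeed, $\rho=\st(g(y)/g(x))$ is independent of $x<y$. If $0<\rho<\infty$, then three points give $\rho=\rho^2$, so $\rho=1$.

\begin{fact}\label{f:det}
If a square matrix with positive entries satisfies $m_{ij'}m_{i'j}\ll m_{ij}m_{i'j'}$ for all $i<i'$ and $j<j'$, then its determinant is $\approx\prod_i m_{ii}$.
\end{fact}

This holds because undoing an inversion multiplies a term in the expansion of the determinant by an infinitely large factor.

The next lemma is a version of P\'or's theorem \cite{Por} on pseudo-geometric subsequences. We include a proof, which is short in this setting.

\begin{lemma}\label{l:coord}
There is a linear change of coordinates with positive determinant, depending only on finitely many $v_x$ with $x\notin(0,1)$, after which
\[
v_x=(P_0(x),\ldots,P_r(x))\qquad(0<x<1),
\]
where the $P_k$ are positive rational functions, and the quotients $p_k=P_k/P_{k-1}$ satisfy $p_k(x)\ll p_k(y)$ for all $k\in[r]$ and $0<x<y<1$.
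\end{lemma}

{\bf Proof.} Fix $s_1<\cdots<s_r<0$ and $1<t_1<\cdots<t_r$. Define the $k$th new coordinate of a vector $b$ as
\[
\det(v_{s_1},\ldots,v_{s_k},b,v_{t_{k+1}},\ldots,v_{t_r}),\qquad k=0,\ldots,r.
\]
Then $P_k(x)>0$ on $(0,1)$. Fix $k\in[r]$. For $y<z$ strictly between $s_{k-1}$ and $t_{k+1}$ (where $s_0=-\infty$, $t_{r+1}=\infty$) put
\[
[y,z]=\det(v_{s_1},\ldots,v_{s_{k-1}},v_y,v_z,v_{t_{k+1}},\ldots,v_{t_r})>0.
\]
For $z_1<z_2<z_3<z_4$ in this interval the Grassmann--Pl\"ucker relation gives
\[
\chi:=\frac{[z_1,z_2][z_3,z_4]}{[z_1,z_3][z_2,z_4]}=1-\frac{[z_1,z_4][z_2,z_3]}{[z_1,z_3][z_2,z_4]}.
\]
Apply Fact~\ref{f:three} to $z\mapsto[z,z_4]/[z,z_3]$ for $z<z_3$. Since $0<\chi<1$, either $\chi\ll1$ or $1-\chi\ll1$, and the same alternative holds for all quadruples. In the second case Fact~\ref{f:det} shows that the $3\times3$ matrix $([y_i,z_j])$ is nonsingular for $y_1<y_2<y_3<z_1<z_2<z_3$. But its rank is at most two. So $\chi\ll1$.

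As $p_k(x)=[s_k,x]/[x,t_k]$, the quotient $p_k(x)/p_k(y)$ is the value of $\chi$ at $s_k<x<y<t_k$. Hence $p_k(x)\ll p_k(y)$. Finally $\det(P_k(x_j))>0$ for $0<x_0<\cdots<x_r<1$ by Fact~\ref{f:det}, so the change of coordinates is invertible and has positive determinant. \qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We first show that block-stacked permutations are universal. As in \cite{BKP}, we use rapidly increasing coordinates, an idea that goes back to the stretched grid of \cite{BMN}. The new step is to slide the base points along the lines before raising the dimension.

Call a permutation of length $r\ge0$ {\sl good} if for every $n$ there is a homogeneous sequence $(a_x,v_x)$, $x\in[n]$, of this type in $\R^{r+1}$ with $\det(v_{x_0},\ldots,v_{x_r})>0$ for all $x_0<\cdots<x_r$. The empty permutation is good: take $a_x=0$ and $v_x=1$. The complement of a good permutation is good. So is its reverse: reverse the sequence, and then, if needed, apply a reflection and change the signs of the $a_x$. Hence it suffices to prove the following.

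\begin{lemma}\label{l:add}
If $\tau$ is good and $\mu$ is monotone, then $\tau\oplus\mu$ is good.
\end{lemma}

{\bf Proof.} Let $\tau$ and $\mu$ have lengths $k$ and $m$, and let $(a_x,v_x)$, $x\in[n]$, be a sequence in $\R^{k+1}$ as in the definition for $\tau$. Put $\gamma_x=N^x$ if $\mu$ is increasing and $\gamma_x=N^{n+1-x}$ otherwise, and let
\[
a'_x=a_x+(-1)^k\gamma_xv_x.
\]
For $x_1<\cdots<x_{k+m}$ consider the $k+m$ numbers $h'_i=\det(a'_{x_i},v_{x_1},\ldots,v_{x_k})$. The first $k$ of them do not depend on $N$ and have pattern $\tau$. For $i>k$,
\[
h'_i=\gamma_{x_i}\det(v_{x_1},\ldots,v_{x_k},v_{x_i})+O(1)\qquad(N\to\infty),
\]
and the determinant is positive. So we can fix $N$ so large that the $h'_i$ have pattern $\tau\oplus\mu$ for every tuple. Now define vectors in $\R^{k+m+1}$ by
\[
\hat a_x=(a'_x,0,\ldots,0),\qquad \hat v_x=(v_x,t^x,t^{2x},\ldots,t^{mx}).
\]
Let $e=\sum_{j=1}^mjx_{k+j}$. Expanding along the last $m$ rows we get, as $t\to\infty$,
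\begin{align*}
\det(\hat a_{x_i},\hat v_{x_1},\ldots,\hat v_{x_{k+m}})&=t^e\big(h'_i+o(1)\big),\\
\det(\hat v_{x_0},\hat v_{x_1},\ldots,\hat v_{x_{k+m}})&=t^e\big(\det(v_{x_0},\ldots,v_{x_k})+o(1)\big),
\end{align*}
where $x_0<x_1$. For large $t$ the sequence $(\hat a_x,\hat v_x)$ is as required. \qed

\medskip
The converse rests on the following lemma, proved in the next section.

\begin{lemma}\label{l:split}
Every universal permutation of length at least two is of the form $\tau\oplus\tau'$ or $\tau\ominus\tau'$, where $\tau$ and $\tau'$ are nonempty and at least one of them is monotone.
\end{lemma}

Let $\pi$ be universal, and let $\tau$ and $\tau'$ be as in the lemma, of lengths $k$ and $r-k$. In a long homogeneous sequence of type $\pi$, project along the directions of the last $r-k$ lines. If $k\ge2$, the images of the other lines form a homogeneous sequence in $\R^{k+1}$ of type $\tau$ or $\bar\tau$. So $\tau$ is universal or has length one. The same holds for $\tau'$, by projecting along the first $k$ directions. By induction both are block-stacked. One of them is monotone, so $\pi$ is block-stacked. \qed

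\section{Proof of Lemma~\ref{l:split}}\label{sec:split}

We use the sequence and the coordinates of Section~\ref{sec:indisc}. This may replace $\pi$ by $\bar\pi$, which does not affect the statement. From now on all indices of lines lie in $(0,1)$. For an increasing tuple $X=(x_1,\ldots,x_r)$ define
\[
f_X(b)=\frac{\det(b,v_{x_1},\ldots,v_{x_r})}{P_1(x_1)\cdots P_r(x_r)},\qquad D_{ij}=f_X(a_{x_j}-a_{x_i})\quad(i<j).
\]
Thus $D_{ij}$ has the sign of $\pi(j)-\pi(i)$. By Fact~\ref{f:det},
\[
f_X(b)=\sum_{m=0}^r(-1)^m\hat F_mb_m,\quad\text{where}\quad \hat F_m\approx F_m:=\frac1{p_1(x_1)\cdots p_m(x_m)}.
\]

The plan is to expand $D_{ij}$ into $r-1$ terms, show that one of them dominates, and follow the dominant term as $i$ and $j$ vary.

For $x<y$ and $k\in[r-1]$ there is a unique functional
\[
\phi_k(b)=(-1)^k(b_k-\alpha_kb_{k-1}-\beta_kb_{k+1})
\]
vanishing on $v_x$ and $v_y$. Solving the two equations $\alpha_k/p_k(z)+\beta_kp_{k+1}(z)=1$, $z\in\{x,y\}$, gives
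\[
\alpha_k\approx p_k(x),\qquad \beta_k\approx1/p_{k+1}(y).
\]
Put $B_k(x,y)=\phi_k(a_y-a_x)$. This is a rational function, so its sign $\eps_k\in\{-1,0,1\}$ is constant.

The functionals $\phi_1,\ldots,\phi_{r-1}$ are independent, so they form a basis of the functionals vanishing on $v_x$ and $v_y$. Taking $x=x_i$ and $y=x_j$, we can write $f_X=\sum_kc_k\phi_k$, and then
\begin{equation}\label{eq:expand}
D_{ij}=\sum_{k=1}^{r-1}c_kB_k(x,y).
\end{equation}
Define the weights
\begin{equation}\label{eq:w}
w_k=\begin{cases}
F_k\,p_k(x_k)/p_k(x)=F_{k-1}/p_k(x)&\text{if }k\le i,\\
F_k&\text{if }i\le k\le j-1,\\
F_k\,p_{k+1}(y)/p_{k+1}(x_{k+1})=F_{k+1}\,p_{k+1}(y)&\text{if }k\ge j-1.
\end{cases}
\end{equation}
The formulas agree where they overlap. Note that $w_k\ll F_k$ if $k<i$ or $k\ge j$.

\begin{claim}\label{c:weights}
$c_k\approx w_k$ for every $k\in[r-1]$.
\end{claim}

{\bf Proof.} Comparing the coefficients of $b_m$ gives
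\[
\beta_{m-1}c_{m-1}+c_m+\alpha_{m+1}c_{m+1}=\hat F_m\qquad(0\le m\le r),
\]
where terms with an index outside $[r-1]$ are absent. Divide by $F_m$ and substitute $c_k=\nu_kw_k$. Up to $\approx$, the right side becomes $1$, and the coefficients of $\nu_{m-1},\nu_m,\nu_{m+1}$ become
\[
\frac{w_{m-1}}{F_{m-1}}\cdot\frac{p_m(x_m)}{p_m(y)},\qquad \frac{w_m}{F_m},\qquad \frac{w_{m+1}}{F_{m+1}}\cdot\frac{p_{m+1}(x)}{p_{m+1}(x_{m+1})}.
\]
The third of these equals $1$ if $m\le i-2$, the second if $i\le m\le j-1$, and the first if $m\ge j+1$. In each case the other two are $\ll1$. So the $r-1$ equations with $m\ne i-1,j$ form a system for $\nu_1,\ldots,\nu_{r-1}$ whose matrix differs from the identity by entries $\ll1$. By Cramer's rule, $\nu_k\approx1$. \qed

\medskip
Let $z_1<\cdots<z_{r-2}$ be the entries of $X$ other than $x$ and $y$. Then $z_k<x$ if $k<i$, and $z_k>y$ if $k\ge j-1$. From (\ref{eq:w}) we get $w_k/w_{k+1}=\theta_k(z_k)$, where
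\[
\theta_k(z)=\begin{cases}
p_{k+1}(x)\,p_k(z)/p_k(x)&\text{if }z<x,\\
p_{k+1}(z)&\text{if }x<z<y,\\
p_{k+1}(y)\,p_{k+2}(z)/p_{k+2}(y)&\text{if }z>y.
\end{cases}
\]
The function $\theta_k$ depends on $x$ and $y$ but not on their positions $i,j$. It satisfies $\theta_k(z)\ll\theta_k(z')$ whenever $z<z'$, even if $x$ or $y$ lies between them. For $k<l$ with $\eps_k\eps_l\ne0$,
\begin{equation}\label{eq:ratio}
\frac{w_kB_k(x,y)}{w_lB_l(x,y)}=\frac{B_k(x,y)}{B_l(x,y)}\,\theta_k(z_k)\cdots\theta_{l-1}(z_{l-1}).
\end{equation}
For fixed $i,j$ this is a rational function of $X$, so its value under $\st$ is constant. Moving $z_k$ slightly to the right multiplies it by an infinitely large factor, so that constant is $0$ or $\infty$.

Since $D_{ij}\ne0$, not all $\eps_k$ vanish. Therefore there is an index $\kappa=\kappa(i,j)$, independent of $X$, such that
\begin{equation}\label{eq:dom}
D_{ij}\approx w_\kappa B_\kappa(x_i,x_j)\qquad\text{and}\qquad w_lB_l(x_i,x_j)\ll D_{ij}\quad\text{for }l\ne\kappa.
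\end{equation}
In particular, the sign of $D_{ij}$ is $\eps_{\kappa(i,j)}$.

\begin{claim}\label{c:kappa}
Let $i<j$.
\begin{enumerate}
\item[(a)] If $i\le\kappa(1,r)<j$, then $\kappa(i,j)=\kappa(1,r)$.
\item[(b)] If $\kappa(r-1,r)\le i$, then $\kappa(i,j)=\kappa(r-1,r)$.
\item[(c)] If $\kappa(1,2)\ge j-1$, then $\kappa(i,j)=\kappa(1,2)$.
\end{enumerate}
\end{claim}

{\bf Proof.} Keep $x$ and $y$ fixed. By (\ref{eq:ratio}), a dominant index $\kappa$ stays dominant if we move points $z_m$ with $m<\kappa$ to the left and points $z_m$ with $m\ge\kappa$ to the right. We use such moves to bring $x,y$ into positions $i,j$.

For (a), start with all $z_m$ between $x$ and $y$. Move those with $m<i$ to the left of $x$, and those with $m\ge j-1$ to the right of $y$. For (b), start with all $z_m$ to the left of $x$; only those with $m\ge i$ have to move, and they move to the right. For (c), start with all $z_m$ to the right of $y$; only those with $m\le j-2$ have to move, and they move to the left. \qed

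\medskip
Now fix $k=\kappa(1,r)$. By (a),
\begin{equation}\label{eq:cross}
D_{ij}\approx F_kB_k(x_i,x_j)\qquad\text{whenever }i\le k<j.
\end{equation}
All these have sign $\eps_k$, so $\pi$ is $\tau\oplus\tau'$ or $\tau\ominus\tau'$ with $\tau$ of length $k$. Assume, for a contradiction, that neither $\tau$ nor $\tau'$ is monotone. Then
\begin{equation}\label{eq:far}
l:=\kappa(r-1,r)\ge k+2\qquad\text{and}\qquad l':=\kappa(1,2)\le k-2.
\end{equation}
Indeed, if $l\le k+1$, then by (b) all $D_{ij}$ with $k<i<j$ have the same sign, and $\tau'$ is monotone. If $l'\ge k-1$, then $\tau$ is monotone by (c). In particular $3\le k\le r-3$.

\begin{claim}\label{c:const}
There is $C>0$ in $\F$ such that $|B_k(x,y)|\approx C$ for all $x<y$.
\end{claim}

{\bf Proof.} Apply Fact~\ref{f:three} to $y\mapsto B_k(x,y)$ for $y>x$. Which alternative holds does not depend on $x$. For $k<i<j$ we have $D_{ij}=D_{1j}-D_{1i}$. By (\ref{eq:cross}), the first alternative gives $D_{ij}\approx D_{1j}$ and the third gives $D_{ij}\approx-D_{1i}$. Either would make $\tau'$ monotone. So $B_k(x,y)\approx B_k(x,y')$ for $x<y<y'$.

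In the same way, using $D_{ij}=D_{ir}-D_{jr}$ for $i<j\le k$, we get $B_k(x,y)\approx B_k(x',y)$ for $x<x'<y$. The claim follows. \qed

\medskip
Take any $y_1<y_2<y_3<y_4$. We compare $p_k(y_4)/p_k(y_2)$ with $p_{k+1}(y_3)/p_{k+1}(y_1)$ in two ways.

First put $G(X)=|D_{r-1,r}|/(CF_k)$. Since $D_{r-1,r}=D_{1r}-D_{1,r-1}$, formula (\ref{eq:cross}) and Claim~\ref{c:const} give $G\ll1$. The $k$th term of $D_{r-1,r}$ is not the dominant one, so (\ref{eq:dom}) and (\ref{eq:w}) give a lower bound too:
\begin{equation}\label{eq:G}
\frac{p_k(x_k)}{p_k(x_{r-1})}\ll G(X)\ll1.
\end{equation}
The dominant term is the $l$th, so by (\ref{eq:far})
\[
G(X)\approx\frac{|B_l(x_{r-1},x_r)|}{C\,p_l(x_{r-1})}\cdot\frac{F_{l-1}}{F_k}=\frac{\Gamma(x_{k+2},\ldots,x_r)}{p_{k+1}(x_{k+1})}
\]
for some function $\Gamma$. Fix $x_{k+2},\ldots,x_r$ larger than $y_3$, with $x_{r-1}=y_4$. Complete them to a tuple $X$ with $x_{k+1}=y_1$, and to a tuple $X'$ with $x_k=y_2$ and $x_{k+1}=y_3$. By (\ref{eq:G}),
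\begin{equation}\label{eq:first}
\frac{p_{k+1}(y_3)}{p_{k+1}(y_1)}\approx\frac{G(X)}{G(X')}\ll\frac{p_k(y_4)}{p_k(y_2)}.
\end{equation}

Next put $H(X)=|D_{12}|/(CF_k)$. The same reasoning, with $D_{12}=D_{1r}-D_{2r}$, gives
\[
\frac{p_{k+1}(x_2)}{p_{k+1}(x_{k+1})}\ll H(X)\ll1
\]
and
\[
H(X)\approx\frac{|B_{l'}(x_1,x_2)|\,p_{l'+1}(x_2)}{C}\cdot\frac{F_{l'+1}}{F_k}=\Gamma'(x_1,\ldots,x_{k-1})\,p_k(x_k).
\]
Fix $x_1,\ldots,x_{k-1}$ smaller than $y_2$, with $x_2=y_1$. Complete them to a tuple $X$ with $x_k=y_4$, and to a tuple $X'$ with $x_k=y_2$ and $x_{k+1}=y_3$. Then
\[
\frac{p_k(y_4)}{p_k(y_2)}\approx\frac{H(X)}{H(X')}\ll\frac{p_{k+1}(y_3)}{p_{k+1}(y_1)}.
\]
This contradicts (\ref{eq:first}). Lemma~\ref{l:split} is proved, and with it Theorem~\ref{th:main}. \qed

\section{Continuous families in every dimension}\label{sec:cont}

A {\sl continuous universal family} consists of lines $L(t)=(a(t),v(t))$, with $t$ in an open interval $I\subset\R$, such that $a$ and $v$ are continuous and all tuples $L(t_1),\ldots,L(t_{d-1})$ with $t_1<\cdots<t_{d-1}$ have the same type. Families of monotone type exist in every dimension \cite[Section 9]{BKP}. The next theorem was proved in \cite[Section 10]{BKP} for $d\ne4$. We prove the case $d=4$, which implies all the others.

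\begin{theorem}\label{th:cont}
For every $d\ge3$, the type of a continuous universal family of lines in $\R^d$ is monotone.
\end{theorem}

{\bf Proof.} Suppose the type is not monotone. Then some three consecutive entries of it are not monotone. Fix lines in the other $d-4$ positions and project along their directions. On a subinterval, again called $I$, this gives a continuous universal family in $\R^4$ of non-monotone type. After reversing the parameter if necessary, it has the following property.

\smallskip
\noindent$(*)$ {\sl If $t_1<t_2<t_3$ and a nonzero linear functional $f$ vanishes on $v(t_1),v(t_2),v(t_3)$, then $f(a(t_3))$ lies strictly between $f(a(t_1))$ and $f(a(t_2))$.}
\smallskip

This property is not affected by rescaling $v(t)$, by moving $a(t)$ along $L(t)$, or by affine changes of coordinates.

As observed in \cite{BKP}, any four directions are independent. Indeed, suppose $f\neq0$ vanishes on $v(t_1),\ldots,v(t_4)$ with $t_1<\cdots<t_4$, and put $h_i=f(a(t_i))$. Then $h_3$ is between $h_1$ and $h_2$, while $h_4$ is strictly between $h_1$ and $h_3$ and also between $h_2$ and $h_3$. This is impossible.

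Fix $z<w$ in $I$. By $(*)$ we can choose affine coordinates $\xi_1,\ldots,\xi_4$ with $a(z)=0$, $a(w)=e_2$, $v(z)=e_3$, and $v(w)=e_4$. For $t<z$ the first coordinate of $v(t)$ is nonzero, since otherwise $f=\xi_1$ violates $(*)$ for $(t,z,w)$. Scale it to be $1$. The second coordinate is then a continuous function of $t$, and it is injective because four directions are independent. Changing the sign of $e_1$ if needed, we make it increasing and use it as the new parameter. So on an open interval $J$ of lines preceding $L(z)$ we may write
\[
v(t)=(1,t,\zeta(t),\omega(t)),\qquad a(t)=(0,m(t),A(t),W(t)),
\]
with continuous functions $\zeta,\omega,m,A,W$. Property $(*)$ for $(t,z,w)$, with $f=\xi_2-t\xi_1$, says that $m(t)>1$.

Square brackets will denote divided differences. For the triple $(s,t,z)$ the functional is $\xi_4-\omega[s,t]\xi_2-c\xi_1$, with a suitable $c$. So $(*)$ says that $\omega[s,t]$ lies strictly between $W(s)/m(s)$ and $W(t)/m(t)$. Hence $\omega$ is differentiable, and $\omega'=W/m$ is continuous and injective. In the same way the triple $(s,t,w)$ shows that $\zeta'=A/(m-1)$ is continuous and injective. Changing the signs of $e_3$ and $e_4$ if needed, we may assume that $\zeta'$ and $\omega'$ are strictly increasing. We have obtained
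\begin{equation}\label{eq:a}
a(t)=m(t)v'(t)-\zeta'(t)e_3.
\end{equation}

For a triple $T=(t_1<t_2<t_3)$ in $J$, the functional vanishing on the three directions is
\[
f_T=\xi_3-\theta(T)\xi_4-c_2\xi_2-c_1\xi_1,\qquad \theta(T)=\frac{\zeta[t_1,t_2,t_3]}{\omega[t_1,t_2,t_3]}>0,
\]
with suitable $c_1,c_2$. For $t_1<\cdots<t_4$ we have $\theta(t_1,t_2,t_3)\ne\theta(t_2,t_3,t_4)$, since otherwise the two functionals would coincide and vanish on four directions. By continuity the difference of these two values has constant sign. Shifting three times, we see that $\theta(T')-\theta(T)$ has constant sign whenever $T$ lies entirely to the left of $T'$.

Take a compact interval $K\subset J$, let $M$ be the maximum of $m$ on $K$, and put $\eps=1/(5M)$. By the previous paragraph, $\log\theta$ is bounded on triples from $K$, and its ranges on disjoint subintervals of $K$ do not overlap. So there are a subinterval $J'$ and a number $\theta_0>0$ with
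\[
\theta_0\le\theta(T)\le(1+\eps)\theta_0\qquad\text{for all triples $T$ in $J'$}.
\]
Thus $\zeta-\theta_0\omega$ and $(1+\eps)\theta_0\omega-\zeta$ are convex on $J'$. Writing $\Delta$ for the increment over any interval in $J'$, we get
\[
\theta_0\,\Delta\omega'\le\Delta\zeta'\le(1+\eps)\theta_0\,\Delta\omega'.
\]

Choose $T$ in $J'$ with $\zeta'(t_2)-\zeta'(t_1)=\zeta'(t_3)-\zeta'(t_2)=\delta>0$, and put $g(t)=f_T(v(t))$. Then
\[
|\Delta g'|=|\Delta\zeta'-\theta(T)\Delta\omega'|\le\eps\,\Delta\zeta'.
\]
By Rolle's theorem $g'$ vanishes somewhere in $(t_1,t_3)$, so $|g'(t_i)|\le2\eps\delta$ for $i=1,2,3$. Now (\ref{eq:a}) gives
\[
|f_T(a(t_i))+\zeta'(t_i)|=m(t_i)\,|g'(t_i)|\le2\delta/5.
\]
Therefore $f_T(a(t_1))>f_T(a(t_2))>f_T(a(t_3))$, which contradicts $(*)$. \qed

\end{document}
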